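\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{A renewal proof of sub-exponential mixing for random billiards driven by thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle moving on a torus among disk-shaped thermostats which resample its tangential velocity. Yarmola proved that this system has a unique steady state, which is absolutely continuous, attracts every initial distribution, and is mixing but not exponentially mixing. We give a short proof that starts from the collision rule and uses none of the earlier results on the model. The only limit theorem we need for convergence is the classical renewal theorem. The lower bound of order $t^{-2}$ on the distance to the steady state, previously obtained along a sequence of times, comes out for all large times and for a wider class of initial distributions.
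\end{abstract}

\section{Introduction}

When a mechanical system is coupled to thermostats at unequal temperatures, there is usually no formula for its steady state, and even existence requires ruling out that the particles overheat or freeze. For a collisionless gas whose walls randomize every component of the velocity, steady states and polynomial rates of convergence are by now well understood \cite{AokiGolse,Bernou,BernouFournier}. The random billiards of Khanin and Yarmola \cite{KY} are more degenerate. A collision with a thermostat replaces the tangential velocity by a Gaussian variable but preserves the normal speed. This is the Cercignani--Lampis rule with zero normal accommodation, a case excluded in \cite{Bernou}.

The basic theorem on these billiards in continuous time is due to Yarmola \cite{Y} and is restated as Theorem~\ref{main} below. Its proof, the only one we know, occupies two papers. In \cite{KY} the chain of collisions is shown to mix exponentially fast, by Harris' ergodic theorem with a potential of Gaussian growth. In \cite{Y} the steady state is built as a suspension over that chain, and convergence is deduced from the irreducibility of the time-one chain and a theorem of Meyn and Tweedie \cite{MT}. Slow mixing is then derived from upper and lower bounds on the mass of slow particles, by a subsequence argument modelled on \cite{Young}.

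In this paper we replace both stages by one direct argument, which rests on three observations.
\begin{itemize}
\item Pairing the tangential velocities $w$ and $-w$ shows that a fast particle loses normal energy on average. So the elementary potential $u^2+1/u$, where $u$ is the normal speed, is enough. Head-on collisions, the delicate case in \cite{KY}, need no separate analysis.
\item Every flight can be retraced. Accessibility is therefore an equivalence relation, and irreducibility follows from connectedness. Moreover, a flight there and back changes the clock and nothing else. This gives a regeneration time with a density, and the renewal theorem yields existence, uniqueness and convergence together.
\item The state at time $t$ reveals whether a collision has occurred since time $0$. This turns a lower bound on the mass of slow particles directly into a lower bound on the distance to the steady state.
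\end{itemize}
We neither use nor recover the exponential mixing of the collision chain or the upper bound on the mass of slow particles.

Several ingredients are borrowed. The scheme of a potential and a minorization condition, the term $1/u$, and the quadratic polynomial in (\ref{eqn:Q}) with its discriminant come from \cite{KY}. The sets $B_t$, and the mechanism by which nearly tangential collisions fill them, come from \cite{Y}. Particles that have not yet collided are also the source of the lower bounds in \cite{AokiGolse}. Passing from a nonzero Jacobian to a minorization is standard; see \cite[Section~6]{BLMZ}. The regeneration is the splitting construction of Athreya and Ney \cite{AN} and Nummelin \cite{N1,N2}, and an approximate regeneration was used for a related particle system in \cite{Y2}.

Section~\ref{sect:settings} describes the model and states the theorem. Section~\ref{sect:proof} contains the whole proof.

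\section{Settings and Results}\label{sect:settings}

Let $D_1,\dots,D_p$ be disjoint closed disks in $\mathbb{T}^2$, with inverse temperatures $\beta_1,\dots,\beta_p>0$, and let $\Gamma$ be the complement of their interiors. We draw trajectories in the plane, where the disks form a periodic array with gaps at least $\ell>0$. The horizon is bounded: every segment contained in $\Gamma$ has length at most $L$.\footnote{This includes segments that touch disks tangentially. Otherwise $\Gamma$ would contain a whole line, a particle moving along it would never leave it, and its distribution could not converge to an absolutely continuous measure.} For $x\in\partial\Gamma$ let $n(x)$ be the unit normal pointing into $\Gamma$ and $e(x)$ the counterclockwise unit tangent.

The particle moves with constant velocity until it touches a disk. If it reaches $x\in\partial D_i$ with velocity $v$, it leaves with velocity $u\,n(x)+w\,e(x)$, where $u=|v\cdot n(x)|$ and $w$ is drawn afresh from the density
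\[
\gamma_i(w)=\sqrt{\beta_i/\pi}\,\exp(-\beta_i w^2).
\]
Recording the incoming velocity at collisions, we obtain a Markov process $\Phi_t$ on
\[
\Omega=\{(x,v):\ x\in\Gamma,\ v\neq0,\ \text{and } v\cdot n(x)\le0 \text{ if } x\in\partial\Gamma\}.
\]
We write $\cP^t$ for its transition kernel and $\cP^t_*\lambda$ for the law of $\Phi_t$ when $\Phi_0$ has law $\lambda$. Put $\|\lambda-\nu\|=\sup_B|\lambda(B)-\nu(B)|$, the supremum being over Borel sets.

\begin{definition}
A probability measure $\nu$ is invariant if $\cP^t_*\nu=\nu$ for all $t\ge0$. An initial distribution $\lambda$ converges to $\nu$ if $\|\cP^t_*\lambda-\nu\|\to0$ as $t\to\infty$.
\end{definition}

\begin{definition}
An invariant measure $\nu$ is mixing if, for each Borel set $A$ with $\nu(A)>0$, the quantity
\begin{equation}\label{eqn:mixing}
\sup_B\Big|\int_A\cP^t(\omega,B)\,\nu(d\omega)-\nu(A)\nu(B)\Big|=\nu(A)\,\big\|\cP^t_*\nu(\,\cdot\,|A)-\nu\big\|
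\end{equation}
tends to $0$. It is exponentially mixing if (\ref{eqn:mixing}) decays exponentially for each such $A$.
\end{definition}

Let
\[
B_t=\{(x,v)\in\Omega:\ x+sv\notin\partial\Gamma\ \text{ for } 0\le s\le t\}
\]
be the set of states that have no collision up to time $t$. These sets decrease as $t$ grows.

\begin{theorem}\label{main}
The process $\Phi_t$ has exactly one invariant probability measure $\nu$. It is absolutely continuous with respect to Lebesgue measure, and every initial distribution converges to it. It is mixing, but not exponentially mixing. If, for some $c>0$, an initial distribution $\lambda$ satisfies
\begin{equation}\label{eqn:class}
|\lambda(B_t)-\nu(B_t)|\ge c\,\nu(B_t)\qquad\text{for all large } t,
\end{equation}
then there is $\varsigma>0$ such that $\|\cP^t_*\lambda-\nu\|\ge\varsigma/t^2$ for all large $t$.
\end{theorem}

The class of slowly converging distributions in \cite{Y} consists of those $\lambda\ll\nu$ with $\lambda\ge(1+c)\nu$ on some $B_{t_0}$. All of these satisfy (\ref{eqn:class}). So does every $\lambda$ under which the speed is bounded away from zero, in particular every point mass, since then $\lambda(B_t)=0$ for large $t$.

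\section{Proof of Theorem \ref{main}}\label{sect:proof}

In \ref{subsect:chain} we describe a single flight. We use this description to obtain a potential in \ref{subsect:potential} and a minorization condition in \ref{subsect:minorization}. In \ref{subsect:existence} we construct $\nu$ and prove convergence, mixing and absolute continuity. The lower bounds are proved in \ref{subsect:slow}.

\subsection{The collision chain}\label{subsect:chain}

Let $X=\partial\Gamma\times(0,\infty)$. For $z=(x,u)\in X$, let $\PP_z$ be the law of the motion that starts at time $T_0=0$ with a collision at $x$ of normal speed $u$. The $j$th collision after that takes place at time $T_j$ at the point $x_j$, with normal speed $u_j$, and the tangential velocity drawn there is $w_j$. The states $Z_j=(x_j,u_j)$ form a Markov chain with $Z_0=z$, and
\begin{equation}\label{eqn:times}
\ell\,(u_j^2+w_j^2)^{-1/2}\le T_{j+1}-T_j\le L/u_j .
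\end{equation}
By the law of large numbers, $u_j^2+w_j^2\le u_0^2+w_0^2+\dots+w_j^2=O(j)$ almost surely. Hence $T_j\to\infty$, and the motion is defined for all times.

Fix $z=(x,u)$. By \emph{the ray $w$} we mean the half-line from $x$ in the direction $u\,n(x)+w\,e(x)$. Its \emph{target} is the first disk that it meets after leaving $x$. The possible targets lie at distance between $\ell$ and $L$ from $x$, so their number is bounded. If such a disk $D$ has radius $R$, write its center as $x+R(a\,n(x)+b\,e(x))$. Then
\[
1<q\le a^2+b^2\le M^2,
\]
with constants $q$ and $M$ that depend only on $\Gamma$.

Let $Y(w)$ be the tangential speed with which the particle arrives when $w_0=w$. If the target is $D$, conservation of angular momentum about the center of $D$ and conservation of energy give
\begin{equation}\label{eqn:Q}
Y(w)=|aw-bu|,\qquad u_1^2=Q_D(w):=u^2+w^2-(aw-bu)^2 .
\end{equation}
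Also $Q_D(w)=0$ whenever the ray $w$ is tangent to $D$, whether or not $D$ is its target. The polynomial $Q_D(w)=(1-a^2)w^2+2abu\,w+(1-b^2)u^2$ has discriminant
\begin{equation}\label{eqn:disc}
\Delta=4u^2(a^2+b^2-1)\ge4(q-1)u^2>0 .
\end{equation}
So it has degree one or two, and its roots are real. In particular only finitely many $w$ give $u_1=0$, and almost surely the chain stays in $X$.

From any state in $\Omega$, the particle almost surely has a collision with $u>0$ in finite time. Indeed, while its collisions are tangential it performs a simple random walk on the finitely many tangency points of one maximal segment in $\Gamma$, and at the ends of that segment the collision is not tangential.

\begin{lemma}\label{lemma:tangent}
For each $z\in X$, some ray $w^*$ is tangent to its target $D$, at a point $y^*$. The rays close to it on one side also have target $D$, and they hit it transversally, along an open arc ending at $y^*$.
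\end{lemma}

\begin{proofof}{Lemma \ref{lemma:tangent}}
If a ray hits its target transversally, nearby rays have the same target. If this were so for all $w\in\mathbb{R}$, all the rays would share one target. That is impossible, since they sweep an angle $\pi$ and the target subtends a smaller angle. This gives $w^*$. The segment $xy^*$ is at positive distance from all disks except the two at its ends, so rays turned slightly towards the center of $D$ still have target $D$.
\end{proofof}

\subsection{Potential}\label{subsect:potential}

\begin{proposition}\label{prop:potential}
Let $V(x,u)=u^2+1/u$. There are $\delta,C>0$ and a compact set $K\subset X$ such that, for all $z=(x,u)\in X$,
\begin{equation}\label{eqn:drift}
\EE_zV(Z_1)\le V(z)-\delta\,(1+1/u)+C\,\mathbf{1}_K(z).
\end{equation}
\end{proposition}

\begin{proofof}{Prop.~\ref{prop:potential}}
We start with the term $1/u$. If $r$ is the root of $Q_D$ nearest to $w$, then $|Q_D(w)|\ge\frac12\sqrt{\Delta}\,|w-r|$. In degree two this holds because the distance from $w$ to the other root is at least half the distance between the roots. In degree one the slope is $\pm\sqrt\Delta$. By (\ref{eqn:Q}) and (\ref{eqn:disc}),
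\[
1/u_1\le(q-1)^{-1/4}\,u^{-1/2}\sum_r|w_0-r|^{-1/2},
\]
where $r$ runs over the roots for all possible targets. The number of terms is bounded and $w_0$ has a bounded density. Hence, with $C_1$ independent of $z$,
\begin{equation}\label{eqn:small}
\EE_z[1/u_1]\le C_1u^{-1/2}.
\end{equation}

For the term $u^2$, we claim that
\begin{equation}\label{eqn:pair}
Y(w)^2+Y(-w)^2\ge2qw^2\qquad\text{if } |w|\le u/(4M).
\end{equation}
If the rays $w$ and $-w$ have the same target, the left side equals $2a^2w^2+2b^2u^2$, and (\ref{eqn:pair}) follows because $u\ge|w|$. If the targets differ, one of the two rays misses the target of the other. For otherwise every ray between them would meet both disks, by convexity, and always in the same order, by continuity and disjointness. Say the ray $-w$ misses the target $D$ of the ray $w$. Then some ray $w'$ with $|w'|\le|w|$ is tangent to $D$. Thus $Q_D(w')=0$, so $|aw'-bu|\ge u$, and
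\[
Y(w)=|aw-bu|\ge u-2M|w|\ge2M|w| .
\]
Since $M^2\ge q$, this proves (\ref{eqn:pair}).

Let $x\in\partial D_i$. We have $u_1^2=u^2+w_0^2-Y(w_0)^2$, and $\gamma_i$ is even. So (\ref{eqn:small}) and (\ref{eqn:pair}) give
\[
\EE_zV(Z_1)-V(z)\le\frac1{2\beta_i}-q\int_{|w|\le u/(4M)}w^2\gamma_i(w)\,dw+\frac{C_1}{\sqrt u}-\frac1u .
\]
The right side is continuous in $u$, is asymptotic to $-1/u$ as $u\to0$, and tends to $(1-q)/(2\beta_i)<0$ as $u\to\infty$. This yields (\ref{eqn:drift}) with $K$ of the form $\partial\Gamma\times[u_-,u_+]$.
\end{proofof}

\subsection{Minorization}\label{subsect:minorization}

The next statement bounds from below the joint law of the state and the elapsed time.

\begin{proposition}\label{prop:minorization}
There are $\eta>0$ and a compactly supported, absolutely continuous probability measure $\rho$ on $X$ such that, for all $z\in K$,
\begin{equation}\label{eqn:minorization}
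\PP_z\big((Z_k,T_k)\in\cdot\,\big)\ge\eta\,\rho\otimes\theta .
\end{equation}
Here $k=k(z)\ge2$ is an integer, $\theta=\theta_z$ is the uniform distribution on an interval, and both are constant on the elements of a finite Borel partition of $K$.
\end{proposition}

To prove it we use the collision points as coordinates. A \emph{chord} is a segment $xy$ with ends in $\partial\Gamma$ which meets the disks only at its ends and is tangent at neither end. All but finitely many rays from a point of $\partial\Gamma$ give chords, and a chord remains a chord when its ends move slightly along $\partial\Gamma$. Put $h(x,y)=(y-x)\cdot n(x)$. A particle in state $(x,u)$ follows the chord $xy$ exactly when it draws $w=u\,(y-x)\cdot e(x)/h(x,y)$, and then
\begin{equation}\label{eqn:chord}
T_1=\frac{h(x,y)}{u},\qquad u_1=u\,\frac{h(y,x)}{h(x,y)} .
\end{equation}
Differentiating with respect to arc length gives $|\partial w/\partial y|=u\,h(y,x)/h(x,y)^2>0$.

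A \emph{path} from $z=(x_0,u_0)$ is a sequence $x_0,\dots,x_k$ in which consecutive points are joined by chords. The formulas above have two consequences.
\begin{itemize}
\item[(i)] Near any path, $Z_k$ and $T_k$ are smooth functions of $(z,x_1,\dots,x_k)$. The vector $(x_1,\dots,x_k)$ has a density there under $\PP_z$, which is positive and jointly continuous in $(z,x_1,\dots,x_k)$.
\item[(ii)] If a path leads from $z$ to $z'$, the reversed path leads from $z'$ to $z$.
\end{itemize}

\begin{lemma}\label{lemma:paths}
{\rm(a)} From each state $(x,u)\in X$ there is a path $x,y,x'$ at which $\partial u_2/\partial y\neq0$.\\
{\rm(b)} Any two states in $X$ are joined by a path.
\end{lemma}

\begin{proofof}{Lemma \ref{lemma:paths}}
(a) Take $y^*$ from Lemma~\ref{lemma:tangent} and any chord $y^*x'$. For $y$ close to $y^*$ on the arc given by that lemma, $x,y,x'$ is a path, and
\[
u_2=u\,\frac{h(y,x)}{h(x,y)}\,\frac{h(x',y)}{h(y,x')}>0 .
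\]
As $y\to y^*$, the factor $h(y,x)$ tends to $0$ and the other three have positive limits. So $u_2$ is not constant in $y$.

(b) By (ii), being joined by a path is an equivalence relation. Let $z\in X$. At the path from (a), the map $(y,x')\mapsto Z_2=(x',u_2)$ is a local diffeomorphism, so the class of $z$ contains a neighborhood of the final state. Every state close enough to $z$ reaches that neighborhood by way of the same points $y,x'$. Hence the classes are open, and each connected set $\partial D_i\times(0,\infty)$ lies in a single class. Finally, the interiors of any two disks can be joined by a segment tangent to no disk. Its pieces between consecutive disks are chords, so there is only one class.
\end{proofof}

\begin{proofof}{Prop.~\ref{prop:minorization}}
Fix a state $\hat z=(x,u)$ and a path $x,y,x'$ as in Lemma~\ref{lemma:paths}(a), and call its final state $z^*$. Fix also a chord $x\hat y$ with $\partial h(x,\hat y)/\partial\hat y\ne0$. This is possible because $h(x,\cdot)$ has only two critical points on each circle.

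Given $z\in K$, follow a path from $z$ to $\hat z$ and continue with
\[
x\to\hat y\to x\to y\to x' .
\]
Let $k\ge4$ be the total number of flights. By (\ref{eqn:chord}), the excursion $x\to\hat y\to x$ takes time $2h(x,\hat y)/u$ and returns to $\hat z$, wherever $\hat y$ is. So the path ends at $z^*$, and moving $\hat y$ affects $T_k$ but not $Z_k$. Moving $y$ does not affect $x_k=x'$. Therefore the matrix
\[
\frac{\partial(T_k,u_k,x_k)}{\partial(\hat y,y,x')}
\]
is triangular, and its diagonal entries are nonzero.

Let $\zeta$ denote the other $k-3$ variables among $x_1,\dots,x_k$, and let the initial state $\tilde z$ vary near $z$. By the inverse function theorem, $(\tilde z,x_1,\dots,x_k)\mapsto(\tilde z,\zeta,Z_k,T_k)$ is a local diffeomorphism. In the new coordinates the density in (i) is still positive and continuous, so it is bounded below on a product neighborhood. Integrating out $\zeta$, we get a neighborhood $O$ of $z^*$, an interval $I$ and $c>0$ such that
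\[
\PP_{\tilde z}\big((Z_k,T_k)\in\cdot\,\big)\ge c\,\mathrm{Leb}|_{O\times I}
\]
for all $\tilde z$ in a neighborhood of $z$. Finitely many of these neighborhoods cover $K$. Take $\rho$ uniform on a compact neighborhood of $z^*$ contained in all the corresponding sets $O$.
\end{proofof}

\subsection{Existence and mixing}\label{subsect:existence}

We use the key renewal theorem in its uniform form; see \cite{ANT} or \cite[Section~VI.1]{Asmussen}.

\begin{theorem}\label{thm:renewal}
Let $F$ be an absolutely continuous probability measure on $(0,\infty)$ with finite mean $m$, and let $U=\sum_{j\ge0}F^{*j}$. Let $g\ge0$ be a bounded integrable function on $[0,\infty)$ which tends to $0$ at infinity. Then
\[
\int_{[0,t]}f(t-s)\,U(ds)\longrightarrow\frac1m\int_0^\infty f(s)\,ds\qquad\text{as } t\to\infty,
\]
uniformly over measurable functions $f$ with $|f|\le g$.
\end{theorem}

\noindent\textbf{Regeneration.} When the chain is first in $K$, say at $z$, start a \emph{trial} consisting of the next $k(z)$ flights. At its end, toss a coin to decide whether the trial succeeds. The probability of success is the Radon--Nikodym derivative of the right side of (\ref{eqn:minorization}) with respect to the left side, evaluated at the final state and the duration of the trial. After a failure, start a new trial as soon as the chain is in $K$, possibly at once. Let $\kappa\ge2$ be the index of the collision that ends the first successful trial. The coins do not affect the motion, and $\kappa$ is a stopping time for the chain together with the coins.

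Given the past, each trial succeeds with probability $\eta$. So the expected number of trials is at most $1/\eta$. Every $j<\kappa$ with $Z_j\in K$ begins a flight of some trial, so the expected number of such $j$ is at most $N/\eta$, where $N=\max_Kk(z)$. Summing (\ref{eqn:drift}) along the chain up to $\min(\kappa,J)$ and letting $J\to\infty$, we obtain
\[
\delta\,\EE_z\sum_{j<\kappa}(1+1/u_j)\le V(z)+CN/\eta\qquad\text{for all } z\in X .
\]
Thus $\kappa<\infty$ almost surely, and (\ref{eqn:times}) gives $m:=\EE_\rho T_\kappa<\infty$.

Given the past at the start of a trial, and given that the trial succeeds, its final state and duration have law $\rho\otimes\theta_z$. Since $\rho$ does not depend on $z$, it follows that $Z_\kappa$ has law $\rho$ and is independent of $T_\kappa$. It also follows that $T_\kappa$ has a density. By the strong Markov property, the motion after time $T_\kappa$ has law $\PP_\rho$ and is independent of $T_\kappa$.

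\medskip\noindent\textbf{Convergence.} For a Borel set $B\subset\Omega$ and $t>0$, put
\[
p_B(t)=\PP_\rho(\Phi_t\in B),\qquad f_B(t)=\PP_\rho(\Phi_t\in B,\ t<T_\kappa),
\]
and let both vanish for $t\le0$. By the preceding paragraph,
\begin{equation}\label{eqn:renewal}
\PP_z(\Phi_t\in B)=\PP_z(\Phi_t\in B,\ t<T_\kappa)+\EE_z\,p_B(t-T_\kappa).
\end{equation}
Let $F$ be the law of $T_\kappa$ under $\PP_\rho$. Integrating (\ref{eqn:renewal}) against $\rho$ gives $p_B=f_B+F*p_B$, and iterating gives $p_B=U*f_B$. Theorem~\ref{thm:renewal} with $g(t)=\PP_\rho(T_\kappa>t)$ shows that, uniformly in $B$,
\begin{equation}\label{eqn:nu}
p_B(t)\longrightarrow\nu(B):=\frac1m\,\EE_\rho\int_0^{T_\kappa}\mathbf{1}_B(\Phi_s)\,ds .
\end{equation}
Clearly $\nu$ is a probability measure. By (\ref{eqn:renewal}) and dominated convergence, $\PP_z(\Phi_t\in B)\to\nu(B)$ uniformly in $B$, for every $z\in X$. For an arbitrary initial distribution $\lambda$ on $\Omega$, condition on the time and state of the first collision with $u>0$. Dominated convergence then gives
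\[
\|\cP^t_*\lambda-\nu\|\to0 .
\]
Consequently $\cP^s_*\nu=\lim_{t\to\infty}\cP^{s+t}_*\lambda=\nu$, so $\nu$ is invariant. Any invariant probability measure converges to $\nu$ and hence equals $\nu$. Mixing follows from (\ref{eqn:mixing}).

\medskip\noindent\textbf{Absolute continuity.} Under $\PP_\rho$ every $Z_j$ has a density. Indeed, if $Z_j$ has one, then so does $(x_j,u_j,x_{j+1})$ by (i), and then so does $(x_j,u_{j+1},x_{j+1})$ by (\ref{eqn:chord}). Hence the initial position and velocity of each flight have a density on $\partial\Gamma\times\mathbb{R}^2$. The map $(x,v,s)\mapsto(x+sv,v)$, for $x\in\partial\Gamma$ and $v$ outgoing, has Jacobian $v\cdot n(x)>0$. So in each flight the expected time spent in a Lebesgue null set is zero. By (\ref{eqn:nu}), $\nu$ is absolutely continuous. \hfill$\square$

\subsection{Mixing is at best polynomial}\label{subsect:slow}

The remaining assertions of Theorem~\ref{main} follow from the next two statements.

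\begin{proposition}\label{prop:lower}
For every initial distribution $\lambda$ and every $t>0$,
\[
\|\cP^t_*\lambda-\nu\|\ge|\lambda(B_t)-\nu(B_t)| .
\]
\end{proposition}

\begin{lemma}\label{lemma:slow}
There is $\xi>0$ such that $\nu(B_t)\ge\xi/t^2$ for all large $t$.
\end{lemma}

Indeed, under (\ref{eqn:class}) they give $\|\cP^t_*\lambda-\nu\|\ge c\,\xi/t^2$ for all large $t$. Now take $A=\{|v|\ge s\}$, with $s>0$ so small that $\nu(A)>0$. Then $\lambda=\nu(\,\cdot\,|A)$ satisfies (\ref{eqn:class}) with $c=1$. So (\ref{eqn:mixing}) is at least $\nu(A)\,\xi/t^2$ for all large $t$, and mixing is not exponential.

\begin{proofof}{Prop.~\ref{prop:lower}}
Let $B_t'=\{(x,v)\in\Omega:\ x-sv\notin\partial\Gamma\text{ for }0\le s\le t\}$. If there is no collision during $[0,t]$, then $\Phi_t\in B_t'$. If the last collision in $[0,t]$ occurs at time $t-s$, then $\Phi_t=(x,v)$ satisfies $x-sv\in\partial\Gamma$, so $\Phi_t\notin B_t'$. Thus $\Phi_t\in B_t'$ exactly when $\Phi_0\in B_t$. Hence $(\cP^t_*\lambda)(B_t')=\lambda(B_t)$ and, by invariance, $\nu(B_t')=\nu(B_t)$. Subtracting proves the claim.
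\end{proofof}

\begin{proofof}{Lemma \ref{lemma:slow}}
Put $\epsilon=\ell/(4t)$ and consider the event $E_t=\{u_1\le\epsilon,\ |w_1|\le\epsilon\}$. On $E_t$ we have $T_2-T_1\ge2t$ by (\ref{eqn:times}), so the particle spends time at least $t$ in $B_t$ before $T_2\le T_\kappa$. By (\ref{eqn:nu}),
\begin{equation}\label{eqn:fatou}
t^2\,\nu(B_t)\ge\frac1m\int t^3\,\PP_z(E_t)\,\rho(dz).
\end{equation}
Fix $z$, and take $w^*$ and $D$ from Lemma~\ref{lemma:tangent}. Since $Q_D(w^*)=0$, we have $u_1^2=Q_D(w_0)=O(|w_0-w^*|)$ as $w_0$ approaches $w^*$ from one side. So for small $\epsilon$ the event $u_1\le\epsilon$ has probability at least $c_z\epsilon^2$, with $c_z>0$. Given this event, $|w_1|\le\epsilon$ has probability at least a constant times $\epsilon$. Therefore $\liminf_{t\to\infty}t^3\,\PP_z(E_t)>0$ for every $z$, and Fatou's lemma applied to (\ref{eqn:fatou}) completes the proof.
\end{proofof}

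\end{document}
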